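# A short proof of Hultman's theorem on supersolvable root ideal arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hultman proved that the arrangement of an order ideal in a root poset is supersolvable if and only if the ideal is chain peelable, and if and only if its Orlik–Solomon algebra is Koszul. He also found the minimal non-supersolvable ideals. We give a short proof of all these results. A double count replaces his main technical lemma. One congruence, modulo 2 in type $D_4$ and modulo 3 in type $F_4$, replaces his analysis of supersolving partitions.

## 1. The theorem

Let $\Phi$ be a finite, reduced, crystallographic root system, possibly reducible, with positive roots $\Phi^+$ and simple roots $\Delta$. Write $\beta\le\gamma$ if $\gamma-\beta$ is a nonnegative combination of simple roots. The *height* $\operatorname{ht}\gamma$ is the sum of the coefficients of $\gamma$ in the basis $\Delta$. An *ideal* is a downward closed subset $I\subseteq\Phi^+$. For $\alpha\in\Delta\cap I$ put
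$$F_I(\alpha)=\{\gamma\in I:\gamma\ge\alpha\}.$$

The ideal $I$ is *chain peelable* if it can be emptied by repeatedly removing a maximal chain that is also an order filter. Equivalently, $I$ is empty, or some $F_I(\alpha)$ is a chain and the ideal $I\setminus F_I(\alpha)$ is chain peelable.

We identify a central hyperplane arrangement with a set $A$ of pairwise non-parallel normal vectors. Thus every ideal is an arrangement. A *flat* of $A$ is its intersection with a linear subspace, and the *rank* of a set is the dimension of its span.

- $A$ is *supersolvable* if it is empty, or if it has a supersolvable flat $B$ of rank one less such that the span of any two distinct elements of $A\setminus B$ meets $B$. This is equivalent to the lattice-theoretic definition [2, Theorem 4.3].
- A subset $S\subseteq A$ is *2-closed* if $A\cap\operatorname{span}\{u,v\}\subseteq S$ for all $u,v\in S$. The arrangement is *line-closed* if every 2-closed subset is a flat.

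To each subdiagram of type $D_4$ or $F_4$ in the Dynkin diagram we attach a prime $p$ and node labels $a,b,c,x$:

- In type $D_4$, let $p=2$, and let $x$ be the central node.
- In type $F_4$, let $p=3$, and label the nodes $a,b,x,c$ along the path, with $a,b$ short.

In both cases put
$$\tau=x+a+(p-1)b+c.$$
Then $\tau-a,\ \tau-b,\ \tau-c$ are the three roots of height 3 in $D_4$, or of height 4 in $F_4$. We call the ideal they generate *forbidden*.

**Theorem (Hultman [6]).** *For an ideal $I\subseteq\Phi^+$ the following are equivalent.*

1. *$I$ is chain peelable.*
2. *$I$ is supersolvable.*
3. *$I$ is line-closed.*
4. *$I$ contains no forbidden ideal.*
5. *The Orlik–Solomon algebra of $I$ is Koszul.*

In particular, supersolvability passes to subideals. Since no forbidden ideal contains another, they are exactly the minimal non-supersolvable ideals.

### Previous work

Root ideal arrangements were introduced by Sommers and Tymoczko [10]. Abe, Barakat, Cuntz, Hoge and Terao [1] proved that they are always free. Röhrle [8, Theorem 1.5] gave a short proof that they are supersolvable in types $A$, $B$, $C$ and $G_2$. I know of no earlier proof of the full theorem other than Hultman's. For general arrangements the Koszul property does not imply supersolvability, by recent work of Le, Lowen and McCullough [7].

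### What is new

The contribution is the proof. We prove the cycle (1)⇒(2)⇒(3)⇒(4)⇒(1), which avoids the two difficult parts of [6].

**Peelable ideals.** Hultman derives (1)⇒(2) from the fact that the ends of a totally ordered interval differ by a multiple of a root [6, Lemma 5.1]. He proves this by an induction with nested cases on root lengths and signs of inner products. Section 3 uses a double count instead, with no case distinctions.

**Forbidden ideals.** To exclude supersolvability, Hultman classifies the possible last blocks of a supersolving partition and passes to auxiliary root subsystems [6, Section 4]. He then uses a minimal counterexample in the simply laced types and eliminates four candidate blocks in type $F_4$ [6, Lemma 6.2, Theorem 7.2]. Line-closedness is excluded separately, by an explicit list of roots for each type [6, Proposition 8.2]. Here the congruence in Section 5, with the elementary general fact in Section 4, does all of this.

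The remaining implication (4)⇒(1) is a shortened form of Hultman's inspection of Dynkin diagrams. It is the only step that runs through the classification.

## 2. Standard facts

We use the list of Dynkin diagrams, the usual descriptions of the root systems, and the following basic facts (see [3]).

- The support of a root is connected in the Dynkin diagram.
- The root poset is graded by height. That is, if $\beta\le\gamma$ in $\Phi^+$, there is a chain of roots from $\beta$ to $\gamma$ in which each step adds a simple root.
- If a plane $P$ is spanned by roots, then $\Phi_P=\Phi\cap P$ is a root system of rank two with positive system $\Phi^+\cap P$. It has its own simple roots, root order and height function $\operatorname{ht}_P$. An inequality in its root order also holds in $\Phi^+$.

We also need the local-global formula of [1, Theorem 4.1]. For $\gamma\in\Phi^+$,
$$\operatorname{ht}\gamma-1=\sum_{P\ni\gamma}(\operatorname{ht}_P\gamma-1),\tag{$*$}$$
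where $P$ runs over the planes through $\gamma$ that are spanned by roots.

Here is a quick proof. We have $2\operatorname{ht}\gamma=\sum_{\beta\in\Phi^+}\langle\gamma,\beta^\vee\rangle$. Indeed, both sides are linear in $\gamma$, and for simple $\gamma$ the reflection $s_\gamma$ permutes the other positive roots while negating their terms. Hence
$$2(\operatorname{ht}\gamma-1)=\sum_{\beta\in\Phi^+\setminus\{\gamma\}}\langle\gamma,\beta^\vee\rangle .$$
Group the terms by the plane $P=\operatorname{span}\{\beta,\gamma\}$ and apply the same identity in each $\Phi_P$. This gives $(*)$.

## 3. Chain peelable implies supersolvable

**Lemma 1.** *If $F=F_I(\alpha)$ is a chain, then the plane $Q$ spanned by any two distinct elements of $F$ meets $I\setminus F$.*

*Proof.* The two given elements are linearly independent, so each simple root of $\Phi_Q$ lies below one of them and belongs to $I$. Suppose that both simple roots of $\Phi_Q$ belong to $F$. They are then comparable; call them $\beta<\gamma$. We count
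$$C=\{\mu\in F:\mu<\gamma\}.$$

Let $P$ be any plane through $\gamma$ spanned by roots. Since $\gamma\ge\alpha$, some simple root $\sigma$ of $\Phi_P$ occurring in $\gamma$ satisfies $\sigma\ge\alpha$. A saturated chain from $\sigma$ to $\gamma$ in $\Phi_P$ has $\operatorname{ht}_P\gamma$ elements, and all but $\gamma$ lie in $C$. Therefore
$$|C\cap P|\ge\operatorname{ht}_P\gamma-1.$$
For $P=Q$ the inequality is strict, because $\beta\in C\cap Q$ and $\operatorname{ht}_Q\gamma=1$.

On the other hand, $C$ is a chain, so its elements have distinct heights, all less than $\operatorname{ht}\gamma$. Using $(*)$ we get
$$\operatorname{ht}\gamma-1\ \ge\ |C|\ =\ \sum_{P\ni\gamma}|C\cap P|\ >\ \sum_{P\ni\gamma}(\operatorname{ht}_P\gamma-1)\ =\ \operatorname{ht}\gamma-1,$$
a contradiction. So a simple root of $\Phi_Q$ lies in $I\setminus F$. ∎

The ideal $I\setminus F_I(\alpha)$ is the flat of $I$ on which the coefficient of $\alpha$ vanishes. Its rank is one less than that of $I$, since an ideal has the same span as the simple roots it contains. Lemma 1 and induction give **(1)⇒(2)**.

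## 4. Supersolvable implies line-closed

The implication **(2)⇒(3)** is known for all arrangements (see [4, 5]). We include a proof for completeness.

**Lemma 2.** *A supersolvable arrangement $A$ is line-closed.*

*Proof.* We use induction on the rank, the empty case being trivial. Let $B$ be a flat as in the definition of supersolvability, and let $S\subseteq A$ be 2-closed. By induction, $T=S\cap B$ is a flat of $B$, and hence of $A$. If $S=T$ we are done.

Otherwise fix $v\in S\setminus B$ and put $U=\operatorname{span}(T\cup\{v\})$. Since $v\notin\operatorname{span}B$, we have $B\cap U=T$. For any other $w\in A\setminus B$, choose $w'\in B\cap\operatorname{span}\{v,w\}$. The pairs $v,w$ and $v,w'$ span the same plane, so
$$w\in S\iff w'\in T\iff w'\in U\iff w\in U.$$
Thus $S=A\cap U$ is a flat. ∎

## 5. Line-closed ideals contain no forbidden ideal

The next lemma is **(3)⇒(4)**. The four roots that witness the failure are those of [6, Proposition 8.2]. The congruence places them in a 2-closed set, whatever else $I$ contains.

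**Lemma 3.** *If $I$ contains a forbidden ideal, then $I$ is not line-closed.*

*Proof.* Let $a,b,c,x,p,\tau$ be the data of the forbidden ideal. Let $\Psi=\Phi\cap\operatorname{span}\{a,b,c,x\}$, a root system of type $D_4$ or $F_4$. Write $f(\gamma)$ for the sum of the coefficients of $a$, $b$ and $c$ in $\gamma$, and put
$$S=\{\gamma\in I\cap\Psi:\ f(\gamma)\equiv0\pmod p\}.$$

*The set $S$ is 2-closed.* Let $\gamma\in I$ lie in the plane $P$ spanned by distinct $\beta,\beta'\in S$. Then $\Phi_P\subseteq\Psi$. By the root lengths in $\Psi$, the system $\Phi_P$ has type $A_1\times A_1$, $A_2$ or, only when $p=3$, $B_2$. Two non-parallel roots generate the root lattice in the first two types, and a sublattice of index at most 2 in type $B_2$. In all cases
$$(p-1)\gamma\in\mathbb Z\beta+\mathbb Z\beta'.$$
So $p$ divides $(p-1)f(\gamma)$, and therefore $\gamma\in S$.

*The set $S$ is not a flat.* Since $f(x)=0$ and $f(\tau)=p+1$, it contains $x$, $\tau-a$, $\tau-b$ and $\tau-c$. Its span therefore contains
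$$a-b,\qquad a-c,\qquad (\tau-a)-x=(p-1)b+c,$$
and hence contains $pa$. But $a\in I\setminus S$, because $f(a)=1$. ∎

## 6. Ideals with no forbidden subideal are chain peelable

Condition (4) passes to subideals, so **(4)⇒(1)** follows by induction from the next lemma.

**Lemma 4.** *If $I\ne\emptyset$ contains no forbidden ideal, then $F_I(\alpha)$ is a chain for some $\alpha\in\Delta\cap I$.*

*Proof.* Pass to a connected component of the subdiagram on $\Delta\cap I$. We may thus assume that $\Phi$ is irreducible and $\Delta\subseteq I$.

*Types $A$, $B$, $C$, $G_2$.* In type $G_2$ the non-simple positive roots form a chain, so either simple root works. In the other types take $\alpha=e_1-e_2$ in the usual coordinates. In type $A_{n-1}$ the roots $\ge\alpha$ form the chain
$$e_1-e_2<\dots<e_1-e_n.$$
In type $B_n$ this chain continues with $e_1<e_1+e_n<\dots<e_1+e_2$. In type $C_n$ it continues with $e_1+e_n<\dots<e_1+e_2<2e_1$.

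*Types $D$, $E$.* By hypothesis, the neighbours $a,b,c$ of the branch node $x$ can be labelled so that $a+x+b\notin I$. Let $\alpha$ be the end node of the arm containing $a$. Supports are connected, so a root involving both $\alpha$ and a node of the arm containing $b$ is $\ge a+x+b$, and is not in $I$. Hence $F_I(\alpha)$ lies in the subsystem obtained by deleting the arm containing $b$. This subsystem has type $A$ with $\alpha$ as an end node, so $F_I(\alpha)$ is a chain.

*Type $F_4$.* Write roots by their coefficients in the order $a,b,x,c$. The roots of heights 2 to 5 are as follows (see [3, Plate VIII], where the nodes are in the reverse order).

| height | roots |
|---|---|
| 2 | 1100, 0110, 0011 |
| 3 | 1110, 0210, 0111 |
| 4 | 1210, 1111, 0211 |
| 5 | 2210, 1211, 0221 |

By hypothesis, a root of height 4 is missing from $I$.

- If $1111\notin I$, no root of $I$ involves both $a$ and $c$. So $F_I(a)$ lies in the subsystem $C_3$ on $a,b,x$, where $a=e_1-e_2$, and is a chain.
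- If $1210\notin I$, then $F_I(a)$ has no element of height 5, hence none of greater height. So it lies in the chain $1000<1100<1110<1111$.
- If $0211\notin I$, then likewise $F_I(c)$ lies in the chain $0001<0011<0111<1111$. ∎

This proves that (1)–(4) are equivalent.

## 7. The Koszul property

As in [6], we use two general theorems about arrangements.

- The Orlik–Solomon algebra of a supersolvable arrangement is Koszul (Shelton and Yuzvinsky [9]).
- An arrangement whose Orlik–Solomon algebra is quadratic is line-closed (Falk [4]).

Koszul algebras are quadratic, so **(2)⇒(5)⇒(3)**. This completes the proof of the theorem. ∎

**Remark.** Some global information about the Dynkin diagram, such as that used in Lemma 4, is needed, because (2)⇒(1) fails in affine type $\widetilde C_4$. Number its nodes $\alpha_0,\dots,\alpha_4$ along the path. Let $I$ be the union of the two positive systems of type $C_3$ on $\{\alpha_0,\alpha_1,\alpha_2\}$ and $\{\alpha_2,\alpha_3,\alpha_4\}$.

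This ideal is supersolvable. Give the second copy its usual coordinates, with $\alpha_2=e_1-e_2$. Remove its five roots involving $e_3$, and then remove $2e_1,\ 2e_2,\ e_1+e_2$. Both steps satisfy the condition in the definition, and they leave the first copy of $C_3$, which is supersolvable.

However, no $F_I(\alpha_i)$ is a chain. The root $\alpha_2$ lies below the incomparable roots $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$. Both $\alpha_3$ and $\alpha_4$ lie below the incomparable roots $\alpha_2+\alpha_3+\alpha_4$ and $2\alpha_3+\alpha_4$. The nodes $\alpha_1$ and $\alpha_0$ are symmetric to these.
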